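\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}

\title[The weak Lefschetz property of reduced Gorenstein algebras]{On the weak Lefschetz property of reduced Gorenstein $K$-algebras}
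\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migliore and Nagel asked whether a general Artinian reduction of a reduced arithmetically Gorenstein scheme has the weak Lefschetz property. We prove that this is true in socle degree $s\le 4$ and false in every socle degree $s\ge 5$, in all characteristics. In our counterexamples every Artinian reduction fails the property. They include sets of points, affine semigroup rings, and smooth projective varieties of any dimension, all with Koszul coordinate ring. They are obtained by doubling a level toric ring along a canonical ideal generated by quadrics.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

Let $K$ be an algebraically closed field of any characteristic, and let $R=\bigoplus_{i\in\NN}R_i$ be a standard graded Cohen--Macaulay $K$-algebra of dimension $d$. An \emph{Artinian reduction} of $R$ is a quotient $A=R/(\theta_1,\dots,\theta_d)$ by a system of parameters consisting of linear forms. The numbers $h_i=\dim_K A_i$ depend only on $R$, since the Hilbert series of $R$ is
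\[
H_R(z)=\frac{h_0+h_1z+\dots+h_sz^s}{(1-z)^d},\qquad h_s\neq 0 .
\]
We call $(h_0,\dots,h_s)$ the \emph{$h$-vector} and $s$ the \emph{socle degree} of $R$. A projective scheme is \emph{arithmetically Gorenstein} if its homogeneous coordinate ring is Gorenstein.

For $\ell\in A_1$ consider the multiplication maps
\[
\ell_{(i)}\colon A_i\longrightarrow A_{i+1},\qquad g\longmapsto \ell g .
\]
The algebra $A$ has the \emph{weak Lefschetz property} (WLP) if, for some $\ell$, each of these maps is injective or surjective. When $R$ is Gorenstein, the pairings $A_i\times A_{s-i}\to A_s\cong K$ are perfect, and therefore
\begin{equation}\label{duality}
\ell_{(i)}\ \text{is injective}\quad\Longleftrightarrow\quad \ell_{(s-1-i)}\ \text{is surjective}.
\end{equation}
In this case the WLP implies that the $h$-vector is an \emph{SI-sequence}: it is symmetric, and $(h_0,h_1-h_0,\dots,h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1})$ is the Hilbert function of a standard graded algebra.

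Artinian Gorenstein algebras may fail the WLP. Stanley \cite{St78} found one with $h$-vector $(1,13,12,13,1)$. There are also examples in five variables \cite{BI} and examples defined by quadrics \cite{GZ}. For reduced Gorenstein rings the evidence has pointed the other way. Stanley \cite{St80} proved the Lefschetz property for simplicial polytopes. It was extended to generic Artinian reductions of the face rings of simplicial spheres by Adiprasito \cite{Ad} and, in characteristic two, by Papadakis and Petrotou \cite{PP}. The characteristic two method also applies to the normal toric rings of reflexive polytopes with the integer decomposition property \cite{APPS}. Migliore and Nagel \cite{MN03} showed that every SI-sequence is the $h$-vector of a reduced arithmetically Gorenstein scheme with the WLP. They also raised the following question, stated in characteristic zero in \cite[Section 3]{MN13}.

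\begin{question}\label{question}
Does a general Artinian reduction of a reduced, arithmetically Gorenstein set of points have the WLP? Is the same true for reduced, arithmetically Gorenstein schemes of any dimension?
\end{question}

A positive answer would contain the $g$-theorem for spheres, and would give the unimodality of the $h$-vector of a Gorenstein domain, a conjecture going back to Stanley \cite{St89}. The closest negative result we know is due to Migliore \cite{Mi}, who found reduced level sets of points in $\PP^3$ that fail the WLP. These sets are not Gorenstein. The purpose of this paper is to answer Question \ref{question} in each socle degree, and for each of the maps $\ell_{(i)}$.

\begin{theoremx}\label{thmA}
Let $s\ge 1$.
\begin{enumerate}
\item Let $R$ be a reduced standard graded Gorenstein $K$-algebra of socle degree $s$. For a general Artinian reduction $A$ and a general $\ell\in A_1$, the map $\ell_{(i)}$ has maximal rank for $i\le 1$ and for $i\ge s-2$. In particular, $A$ has the WLP if $s\le 4$.
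\item If $s\ge5$, there is a reduced, arithmetically Gorenstein set of points of socle degree $s$ such that, for every Artinian reduction $A$ and every $\ell\in A_1$, the map $\ell_{(i)}$ is neither injective nor surjective for all $2\le i\le s-3$.
\end{enumerate}
\end{theoremx}

Part (1) comes from a stabilizer argument, see Proposition \ref{degree one}. The points in part (2) are general linear sections of an explicit irreducible variety, so in characteristic zero they are in uniform position. The same construction shows that the answer stays negative for irreducible varieties, for smooth varieties, and for Koszul rings.

\begin{theoremx}\label{thmB}
Let $r\ge2$ and $s\ge 2r+1$. There is a standard graded Gorenstein domain $R$ of socle degree $s$ with the following properties.
\begin{enumerate}
\item For every Artinian reduction $A$ and every $\ell\in A_1$, the map $\ell_{(i)}$ is neither injective nor surjective for all $r\le i\le s-r-1$.
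\item The singular locus of $\Proj R$ has codimension at least $r-1$.
\item The defining ideal of $R$ has a Gr\"obner basis of quadrics.
\item If $r=2$, then $R$ is an affine semigroup ring.
\end{enumerate}
Consequently, for all $n\ge1$ and $s\ge 2n+5$ there is a smooth irreducible arithmetically Gorenstein variety of dimension $n$ and socle degree $s$ whose coordinate ring is Koszul and has no Artinian reduction with the WLP.
\end{theoremx}

Our construction resembles the method used by Boij, De Negri, De Stefani and Rossi to find the generators of a generic Artinian Gorenstein algebra \cite[Lemma 3.3 and Theorem 3.4]{BDDR}. They split the variables into blocks, define a monomial level algebra by congruence conditions on the block degrees, and lift it to a reduced ring. They then \emph{double} this ring, that is, divide it by a canonical ideal generated in a single degree. For earlier uses of doubling see \cite{Bo,Kr}.

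We also double a monomial level ring built on blocks of variables. In \cite{BDDR} the generators of the canonical ideal have degree equal to the socle degree of the level ring. Ours is chosen so that it has a \emph{prime} canonical ideal generated in degree \emph{two}, however large its socle degree is, see Proposition \ref{doubling}. The doubling then surjects onto a Segre ring whose $h$-vector grows rapidly up to a degree larger than $s/2$. This is the obstruction that underlies Stanley's Artinian example, and the point is to realize it inside a domain.

We do not settle the purely numerical question of whether the $h$-vector of a reduced Gorenstein algebra is always an SI-sequence, or at least unimodal. We prove that it is an SI-sequence when $s\le5$, see Corollary \ref{SI}. Theorem \ref{thmB} shows that the general case cannot be obtained from the WLP.

\section{The doubling of a level toric ring}\label{sec2}

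Throughout this section we fix integers
\begin{equation}\label{parameters}
r\ge 2,\qquad a\ge r+1,\qquad k>ra^2,\qquad b=a+k,\qquad s=a+r,
\end{equation}
and a polynomial ring in three blocks of variables
\[
Q=K[x_1,\dots,x_{a+1},\,y_1,\dots,y_b,\,u_1,\dots,u_r].
\]
We write $|\alpha|$ for the sum of the entries of an exponent vector $\alpha$. A monomial $w=\xx^\alpha\yy^\beta\uu^\gamma$ is called \emph{admissible} if $r$ divides $|\gamma|$, and in this case we set
\[
\deg w=|\beta|+\frac{|\gamma|}{r},\qquad \delta(w)=|\alpha|-|\beta|-k\,\frac{|\gamma|}{r}.
\]
Both functions are additive. From now on, gradings refer to $\deg$.

\begin{definition}
For $j\in\ZZ$, let $P^{(j)}$ be the $K$-span of the admissible monomials $w$ with $\delta(w)=j$. We let $P=P^{(0)}$.
\end{definition}

Thus $P$ is a graded subring of $Q$ and each $P^{(j)}$ is a graded $P$-module. The monomials of $P$ of degree one form the set
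\[
\mathcal G=\{x_iy_j\}\ \cup\ \{\xx^\alpha\uu^\gamma \mid |\alpha|=k,\ |\gamma|=r\}.
\]
In the language of lattice polytopes, $P$ is the toric ring of a Cayley sum. Recall that a graded Cohen--Macaulay ring is \emph{level} if its canonical module is generated in one degree.

\begin{lemma}\label{level}
The ring $P$ is a standard graded Cohen--Macaulay domain of dimension $a+b+r$. Its graded canonical module is $\omega_P\cong P^{(2k-1)}(-b-1)$, and $P$ is level of socle degree $s-1$.
\end{lemma}

\begin{proof}
Let $\xx^\alpha\yy^\beta\uu^\gamma$ be a monomial of $P$. Split $\uu^\gamma$ into groups of $r$ variables. Since $|\alpha|=|\beta|+k|\gamma|/r$, we can attach $k$ of the $x$'s to each group and one to each of the $y$'s, using all of them. Hence $P=K[\mathcal G]$.

Let $N=a+1+b+r$. The exponent vectors of the monomials of $P$ form the semigroup $\NN^N\cap L$, where $L\subseteq\ZZ^N$ is a lattice of rank $N-1$ containing a vector with positive entries. This semigroup is normal of rank $N-1$, and its relative interior consists of its elements with all entries positive. By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the ring $P$ is Cohen--Macaulay of dimension $N-1$, and $\omega_P$ is the ideal spanned by the monomials in the relative interior. These are the monomials of $P$ divisible by the product $\pi$ of all the variables of $Q$. Now $\pi$ is admissible, with
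\[
\deg\pi=b+1,\qquad \delta(\pi)=a+1-b-k=1-2k .
\]
Therefore $\omega_P=\pi P^{(2k-1)}\cong P^{(2k-1)}(-b-1)$.

Every monomial of $P^{(2k-1)}$ is divisible by some $\xx^\alpha$ with $|\alpha|=2k-1$, and the quotient lies in $P$. So $P^{(2k-1)}$ is generated in degree zero, and $\omega_P$ is generated in degree $b+1$. We recall that $H_{\omega_P}(z)=(-1)^{\dim P}H_P(1/z)$, see \cite[Section 4.4]{BH}. It follows that the socle degree of $P$ is $\dim P-(b+1)=s-1$.
\end{proof}

We now embed $\omega_P$ in $P$ in a different way. Consider the polynomial
\[
f=x_1u_1^{2r}+x_2u_2^{2r}+\dots+x_ru_r^{2r}.
\]
Its monomials are admissible, of degree $2$, and satisfy $\delta=1-2k$. Hence
\[
\fa=fP^{(2k-1)}
\]
is an ideal of $P$, generated by the quadrics $\xx^\alpha f$ with $|\alpha|=2k-1$. For the rest of this section we let $R=P/\fa$.

\begin{proposition}\label{doubling}
The ring $R$ is a standard graded Gorenstein domain of dimension $a+b+r-1$ and socle degree $s$. If $r=2$, it is an affine semigroup ring.
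\end{proposition}

\begin{proof}
The polynomial $f$ is linear in the $x$'s, and its coefficients $u_1^{2r},\dots,u_r^{2r}$ have no common factor because $r\ge2$. So $f$ is irreducible. Grade $Q$ by the group $\ZZ^N/L$, with $L$ as in the previous proof. Then $P$ is the component of degree zero, $f$ is homogeneous, and $P^{(2k-1)}$ is the component of the opposite degree. It follows that $\fa=fQ\cap P$, and so $\fa$ is prime.

By Lemma \ref{level} we have $\fa\cong P^{(2k-1)}(-2)\cong\omega_P(b-1)$. The quotient of a Cohen--Macaulay ring by a proper ideal isomorphic to its canonical module is Gorenstein, of dimension one less \cite[Proposition 3.3.18(b)]{BH}. To find the socle degree, write $H_P(z)=h(z)/(1-z)^{a+b+r}$, where $h$ has degree $s-1$ and $h(0)=1$. Then
\[
H_{\fa}(z)=z^{1-b}H_{\omega_P}(z)=\frac{z^{s+1}h(1/z)}{(1-z)^{a+b+r}} .
\]
The $h$-vector of $R$ is therefore given by the polynomial
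\[
\frac{h(z)-z^{s+1}h(1/z)}{1-z},
\]
which has degree $s$.

Finally let $r=2$. Consider the map $Q\to Q[v]$ that sends $x_1$ to $vu_2^4$, sends $x_2$ to $-vu_1^4$, and fixes the other variables. Its image has dimension $N-1$, so its kernel is a prime of height one. The kernel contains $f$, hence equals $fQ$. Thus $R$ is isomorphic to the image of $P$, which is generated by monomials.
\end{proof}

Let $X=K[x_iy_j]$ be the coordinate ring of the Segre variety $\Sigma=\PP^a\times\PP^{b-1}$. Setting the $u$'s equal to zero kills $f$, and so defines a surjection of graded rings
\begin{equation}\label{surjection}
R\longrightarrow X .
\end{equation}
Its kernel is generated by the monomials $\xx^\alpha\uu^\gamma\in\mathcal G$. In this way $\Sigma$ is a subvariety of $\Proj R$, of codimension $(a+b+r-2)-(a+b-1)=r-1$.

\begin{proposition}\label{smooth}
The variety $\Proj R$ is smooth outside $\Sigma$.
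\end{proposition}

\begin{proof}
If $|\alpha|=k$ and $|\gamma|=r$, then $(\xx^\alpha\uu^\gamma)^{kr}=\prod_{i,j}(x_i^ku_j^r)^{\alpha_i\gamma_j}$. So the complement of $\Sigma$ is covered by the affine charts on which one of the elements $g=x_i^ku_j^r$ does not vanish.

Fix $i$ and $j$. The substitution $x_i=u_j=1$ maps $(P_g)_0$ onto the polynomial ring in the remaining $a+b+r-1$ variables. This map is an isomorphism, since $(P_g)_0$ is a domain of the same dimension. On this chart $\fa$ is generated by the image $\tilde f$ of $f$, as $x_i^{2k-1}f\in\fa$.

If $i\ne j$, then $\partial\tilde f/\partial x_j=1$. If $i=j$, then
\[
\tilde f=1+\sum_{l\ne j}x_lu_l^{2r},\qquad \frac{\partial\tilde f}{\partial x_l}=u_l^{2r}\quad (1\le l\le r,\ l\ne j),
\]
and these polynomials have no common zero. In both cases $\tilde f=0$ is a smooth hypersurface.
\end{proof}

The next proof is a variant of the usual sorting argument for toric rings of Segre--Veronese type, see \cite[Chapter 14]{Stu}.

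\begin{proposition}\label{groebner}
Let $S=K[T_g\mid g\in\mathcal G]$. The kernel $I$ of the map $S\to R$ sending $T_g$ to the class of $g$ has a Gr\"obner basis of quadrics. In particular, $R$ is Koszul.
\end{proposition}

\begin{proof}
Order the variables by $u_1<\dots<u_r<y_1<\dots<y_b$ and $x_1<\dots<x_{a+1}$. Write each $g\in\mathcal G$ as $g'g''$, where $g'$ involves the $u$'s and $y$'s, and $g''$ involves the $x$'s. We regard $g'$ and $g''$ as nondecreasing words, and we order $\mathcal G$ lexicographically, comparing $g'$ first.

Call a factorization $w=g_1\cdots g_m$, with $g_i\in\mathcal G$, \emph{sorted} if both concatenated words $g_1'\cdots g_m'$ and $g_1''\cdots g_m''$ are nondecreasing. Every monomial $w\in P$ has exactly one sorted factorization, obtained by listing its variables in order and cutting the two lists into consecutive pieces. Its first factor is the least element of $\mathcal G$ dividing $w$, and $g_1\le\dots\le g_m$. We call the corresponding monomial $T_{g_1}\cdots T_{g_m}$ sorted as well. Note that, if $g_1\le\dots\le g_m$, then $T_{g_1}\cdots T_{g_m}$ is sorted if and only if every $T_{g_i}T_{g_{i+1}}$ is sorted.

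Compare monomials of $S$ first by degree, next by the exponent of $u_1$ in their image in $P$, and last by the reverse lexicographic order with $T_g<T_h$ for $g<h$. Put $w_0=x_1u_1^{2r}$. We claim that $\ini(I)$ contains the following quadratic monomials.
\begin{enumerate}
\item Every $T_gT_h$ that is not sorted. Indeed, if $gh=g_1g_2$ is the sorted factorization, then $g_1$ is smaller than both $g$ and $h$. So $T_gT_h$ is the initial term of $T_gT_h-T_{g_1}T_{g_2}\in I$.
\item Every sorted $T_gT_h$ such that $w_0$ divides $gh$. Indeed, then $gh=\xx^\alpha w_0$ with $|\alpha|=2k-1$. Lift each term of $\xx^\alpha f\in\fa$ to a sorted monomial. The result lies in $I$, and $T_gT_h$ is its initial term because the other terms of $f$ do not involve $u_1$.
\end{enumerate}

Let $\fb\subseteq\ini(I)$ be the ideal that these monomials generate. A monomial $T_{g_1}\cdots T_{g_m}$ outside $\fb$, with $g_1\le\dots\le g_m$, is sorted, so it is determined by $w=g_1\cdots g_m$. If $w_0$ divided $w$, then it would divide $g_1g_2$, since $u_1$ and $x_1$ come first in their lists. This is excluded by (2). Hence $w\notin w_0P^{(2k-1)}$, and
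\[
\dim_K(S/\fb)_m\le\dim_KP_m-\dim_KP^{(2k-1)}_{m-2}=\dim_KR_m .
\]
We conclude that $\fb=\ini(I)$.
\end{proof}

\section{The weak Lefschetz property of a reduced Gorenstein $K$-algebra}

\subsection{Algebras of socle degree at least five}

We keep the notation of Section \ref{sec2}. The Segre ring $X$ is Cohen--Macaulay of dimension $a+b$. Its $h$-vector is given by the classical identity
\begin{equation}\label{segre}
H_X(z)=\sum_{m\ge0}\binom{a+m}{a}\binom{b-1+m}{b-1}z^m=\frac{\sum_{i=0}^a\binom ai\binom{b-1}{i}z^i}{(1-z)^{a+b}} .
\end{equation}
The condition $k>ra^2$ in \eqref{parameters} makes the last entry of this $h$-vector more than $r$ times the preceding one. This is what we use in the next lemma.

\begin{lemma}\label{survives}
Let $J\subseteq X$ be an ideal generated by $a+b+r$ linear forms. Then
\[
\dim_K(X/J)_a\ \ge\ \binom{b-1}{a}-ra\binom{b-1}{a-1}\ >\ 0 .
\]
\end{lemma}

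\begin{proof}
The dimension of $J_a$ is the rank of a matrix that depends linearly on the generators of $J$, so it is largest for general generators. We may therefore assume that the first $a+b$ of them form a system of parameters of $X$. By \eqref{segre}, the resulting Artinian reduction has dimension $a\binom{b-1}{a-1}$ in degree $a-1$, and $\binom{b-1}{a}$ in degree $a$. The remaining $r$ forms generate a subspace of dimension at most $ra\binom{b-1}{a-1}$ in degree $a$. This gives the first inequality. The second holds because
\[
\binom{b-1}{a}=\frac{b-a}{a}\binom{b-1}{a-1}=\frac ka\binom{b-1}{a-1}
\]
and $k/a>ra$.
\end{proof}

\begin{theorem}\label{failure}
Let $A$ be any Artinian reduction of $R$, and let $\ell\in A_1$. Then $\ell_{(i)}$ is not surjective for $0\le i\le s-r-1$, and it is not injective for $r\le i\le s-1$.
\end{theorem}

\begin{proof}
The ring $A/\ell A$ is the quotient of $R$ by $\dim R+1=a+b+r$ linear forms. By \eqref{surjection} it surjects onto the quotient of $X$ by the images of these forms. Lemma \ref{survives} shows that $(A/\ell A)_a\ne0$. Since $A/\ell A$ is standard graded, it is nonzero in all degrees from $0$ to $a=s-r$. The cokernel of $\ell_{(i)}$ is $(A/\ell A)_{i+1}$, so the first statement follows. The second follows from the first by \eqref{duality}, as $R$ is Gorenstein of socle degree $s$.
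\end{proof}

\begin{corollary}\label{sections}
Let $0\le n\le r-2$, and let $Y$ be a general $n$-dimensional linear section of $\Proj R$. Then $Y$ is smooth, and it is irreducible if $n\ge1$. Its homogeneous coordinate ring $R_Y$ is Koszul and Gorenstein of socle degree $s$. For every Artinian reduction $A$ of $R_Y$ and every $\ell\in A_1$, the map $\ell_{(i)}$ is neither injective nor surjective for all $r\le i\le s-r-1$.
\end{corollary}

\begin{proof}
The subvariety $\Sigma$ has codimension $r-1>n$ in $\Proj R$, so $Y$ does not meet it. By Proposition \ref{smooth} and Bertini's theorem, $Y$ is smooth.

The general linear forms that cut out $Y$ are a regular sequence on $R$. The quotient of $R$ by them is Gorenstein of dimension $n+1$ and socle degree $s$. As it has positive depth, it equals $R_Y$. If $n\ge1$ its depth is at least two, so $Y$ is connected, hence irreducible. The ring $R_Y$ is Koszul by Proposition \ref{groebner}, since the Koszul property passes to quotients by regular linear forms \cite{BF}. Finally, every Artinian reduction of $R_Y$ is an Artinian reduction of $R$, and Theorem \ref{failure} applies.
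\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} and of Theorem \ref{thmA}(2)]
Given $r\ge2$ and $s\ge2r+1$, set $a=s-r$, $k=ra^2+1$ and $b=a+k$. These integers satisfy \eqref{parameters}. The ring $R=P/\fa$ has the properties listed in Theorem \ref{thmB}, by Theorem \ref{failure} and Propositions \ref{doubling}, \ref{smooth} and \ref{groebner}. The last statement of Theorem \ref{thmB} is Corollary \ref{sections} with $r=n+2$. Theorem \ref{thmA}(2) is Corollary \ref{sections} with $r=2$ and $n=0$.
\end{proof}

\begin{remark}\label{example}
The first member of the family has $r=2$, $a=3$, $k=19$ and $b=22$. Here $P$ is generated by the $88$ monomials $x_iy_j$ and the $3\binom{22}{3}=4620$ monomials $\xx^\alpha\uu^\gamma$, and $f=x_1u_1^4+x_2u_2^4$. The ring $R$ has dimension $26$ and socle degree $5$, with $\dim_KR_1=4708$ and
\[
\dim_KR_2=\binom{23}{2}\binom53+22\cdot3\binom{23}{3}+5\binom{41}{3}-\binom{40}{3}=162836 .
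\]
Its $h$-vector is therefore
\[
(1,\ 4682,\ 40753,\ 40753,\ 4682,\ 1).
\]
A general zero-dimensional linear section is an arithmetically Gorenstein set of $90872$ distinct points in $\PP^{4682}$. By Lemma \ref{survives}, the map $\ell_{(2)}$ has corank at least $\binom{21}{3}-6\binom{21}{2}=70$, for every Artinian reduction and every $\ell$.
\end{remark}

\subsection{Multiplication in degree one}

It remains to show that the range of failure in Theorem \ref{thmA}(2) cannot be enlarged. For points in linearly general position this is a standard argument of Castelnuovo type. For arbitrary points we look instead at the stabilizer of a product of subspaces, as one does in the linear versions of Kneser's theorem (see for instance \cite{MZ}).

\begin{proposition}\label{degree one}
Let $R$ be a reduced standard graded Gorenstein $K$-algebra of socle degree $s\ge3$. If $A$ is a general Artinian reduction of $R$ and $\ell\in A_1$ is general, then $\ell_{(1)}\colon A_1\to A_2$ is injective.
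\end{proposition}

\begin{proof}
By Bertini's theorem, the quotient of $R$ by $\dim R-1$ general linear forms is again reduced. So we may assume that $R$ is the coordinate ring of a finite set of distinct points $\Gamma$. Choose homogeneous coordinates for each point. Evaluation then identifies every $R_m$ with a subspace of the algebra $K^\Gamma$ of functions on $\Gamma$, compatibly with products. Write $V=R_1$.

For $\ell_0,\ell_1\in V$ consider the map
\[
\mu_{\ell_0,\ell_1}\colon V\oplus V\longrightarrow R_2,\qquad (g_0,g_1)\longmapsto \ell_0g_0+\ell_1g_1,
\]
with image $W=\ell_0V+\ell_1V$. Let $\mathcal U\subseteq V\times V$ be the nonempty open set of pairs for which $\ell_0$ and $\ell_1$ vanish at no point of $\Gamma$ and the rank of $\mu_{\ell_0,\ell_1}$ takes its largest value. We claim that on $\mathcal U$ the kernel is spanned by $(\ell_1,-\ell_0)$. This proves the proposition, for it says that $\ell_1g\in\ell_0V$ forces $g\in K\ell_0$, so that $\ell_1$ is injective in degree one on $A=R/(\ell_0)$.

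Suppose that the claim fails. Since the rank is constant on $\mathcal U$, it then fails for every $(\ell_0,\ell_1)\in\mathcal U$. Each element of the kernel can be written as $(\ell_1v,-\ell_0v)$ with $v\in K^\Gamma$, and by assumption we can choose $v$ not constant.

If $\mu$ has the largest rank in a linear space of maps over an infinite field, then every $\mu'$ in that space sends $\ker\mu$ into the image of $\mu$. Otherwise $\mu+\varepsilon\mu'$ would have larger rank for general $\varepsilon\in K$. Applying this with $\mu'=\mu_{m,0}$ and $\mu'=\mu_{0,m}$, for $m\in V$, we get
\[
v\ell_1V\subseteq W\qquad\text{and}\qquad v\ell_0V\subseteq W .
\]
Hence $vW\subseteq W$. The subalgebra $K[v]\subseteq K^\Gamma$ contains the characteristic function $e_Z$ of each level set $Z$ of $v$. So $e_ZW\subseteq W$ for some subset $Z$ with $\emptyset\ne Z\ne\Gamma$.

For fixed $Z$, the condition $e_ZW\subseteq W$ is closed on $\mathcal U$, because $\dim_KW$ is constant there. As $\mathcal U$ is irreducible and $\Gamma$ has finitely many subsets, a single $Z$ works for all pairs in $\mathcal U$. The corresponding spaces $W$ span $R_2$, and thus $e_ZR_2\subseteq R_2$. Since $s-1\ge2$, it follows that $e_ZR_{s-1}\subseteq R_{s-1}$, that is,
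\[
R_{s-1}=e_ZR_{s-1}\oplus(1-e_Z)R_{s-1}\subseteq K^Z\oplus K^{\Gamma\setminus Z}.
\]
The codimension of $R_{s-1}$ in $K^\Gamma$ is $h_s=1$. So one of the two summands is all of $K^Z$, or all of $K^{\Gamma\setminus Z}$. In particular, $R_{s-1}$ contains the characteristic function $e_p$ of some point $p\in\Gamma$.

Let $j\le s-1$ be the least integer with $e_p\in R_j$. The class of this form in $A=R/(\ell_0)$ is nonzero, since otherwise $e_p/\ell_0(p)\in R_{j-1}$. It lies in the socle of $A$, because $me_p=(m(p)/\ell_0(p))\,\ell_0e_p$ for every $m\in V$. This is a contradiction, as the socle of $A$ is $A_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Any nonzero $\ell$ makes $\ell_{(0)}$ injective, and then $\ell_{(s-1)}$ is surjective by \eqref{duality}. For $i<0$ or $i\ge s$ the source or the target of $\ell_{(i)}$ is zero. This settles the cases $s\le2$. If $s\ge3$, then $\ell_{(1)}$ is injective by Proposition \ref{degree one}, and $\ell_{(s-2)}$ is surjective by \eqref{duality}. When $s\le4$, every $i$ satisfies $i\le1$ or $i\ge s-2$.
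\end{proof}

\begin{corollary}\label{SI}
The $h$-vector of a reduced standard graded Gorenstein $K$-algebra of socle degree $s\le5$ is an SI-sequence.
\end{corollary}

\begin{proof}
We have $\lfloor s/2\rfloor\le2$. By Proposition \ref{degree one}, for general $A$ and $\ell$ the maps $\ell_{(i)}$ are injective for $i<\lfloor s/2\rfloor$. So $h_i-h_{i-1}=\dim_K(A/\ell A)_i$ for $1\le i\le\lfloor s/2\rfloor$.
\end{proof}

\begin{remark}
Theorem \ref{failure} holds over every algebraically closed extension of $K$. It therefore applies to the generic Artinian reductions with transcendental coefficients used in \cite{PP,APPS}. The case $r=2$ shows that the Lefschetz theorem of \cite{APPS} does not extend to all standard graded Gorenstein affine semigroup rings. For $r\ge3$, the ring $R$ is normal by Proposition \ref{smooth} and Serre's criterion, so the theorem does not extend to all normal Gorenstein domains either.
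\end{remark}

\begin{remark}
The bound $s\ge5$ is optimal for points, for domains and for affine semigroup rings, by Theorem \ref{thmA}(1). We do not know whether the bound $s\ge2n+5$ is optimal for smooth varieties of dimension $n\ge 1$; for smooth curves the undecided cases are $s=5$ and $s=6$. All our examples have large codimension, and we do not know the least codimension in which Question \ref{question} has a negative answer.
\end{remark}

\end{document}
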